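\documentclass[12pt,twoside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rigidity without integrality]{Optimal rigidity estimates for almost Willmore minimizers without integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

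\noindent\textbf{Abstract.} \textit{Let $V$ be a rectifiable $2$-varifold in $\R^n$ with real multiplicity $\theta\ge1$, mass $4\pi$ and Willmore energy at most $4\pi+\delta^2$. We show that, up to an error of mass $\exp(-(\Lambda-o(1))/\delta^2)$, $V$ is a weighted conformal sphere which is $C\delta$-close in $W^{2,2}$ to the round one. The constant $\Lambda=4\pi(\sqrt2-1)^2$ is sharp. There is no error if the mean curvature is perpendicular, or if $\theta$ stays a definite amount below $2$. In the perpendicular case we also prove that the multiplicity is constant up to the sharp energy $6\pi$.}
\vskip0.3cm
\noindent\textbf{Keywords.} Willmore energy, Rectifiable varifold, Quantitative rigidity, Equilibrium measure
\vskip0.3cm
\noindent\textbf{MSC2020.} 49Q20, 53C42, 35B65

\tableofcontents

\section{Introduction}

Consider a rectifiable $2$-varifold $V=\underline v(\Sigma,\theta)$ in $\R^n$, $n\ge3$, with weight $\mu=\theta\Ha^2\llcorner\Sigma$ and $\Sigma=\spt\mu$. Suppose that it has generalized mean curvature $H\in L^2(d\mu)$, that is,
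\[
\int\Div^\Sigma X\,d\mu=-\int H\cdot X\,d\mu\qquad\text{for all }X\in C^1_c(\R^n,\R^n).
\]
Its Willmore energy is $\W(V)=\frac14\int|H|^2d\mu$. We write $H=H^\top+H^\perp$ for the splitting along the approximate tangent plane, and call $H$ \emph{perpendicular} if $H^\top=0$. Since $\W$ is linear under multiplication of $\theta$ by constants, a lower bound for $\theta$ is needed in any rigidity statement. This paper describes the varifolds satisfying
\begin{equation}\label{hyp}
\theta\ge1\ \ \mu\text{-a.e.},\qquad \mu(\R^n)=4\pi,\qquad \W(V)\le4\pi+\delta^2
\end{equation}
for small $\delta$, with no further assumption.

For smooth surfaces the optimal estimate is due to De Lellis and M\"uller \cite{DM1,DM2} in $\R^3$ and to Lamm and Sch\"atzle \cite{LS} in $\R^n$. We need the following case. Here and below $\Sp^2$ is the unit sphere of $\R^3\subset\R^n$.

\begin{theorem}[De Lellis--M\"uller; Lamm--Sch\"atzle]\label{thm:LS}
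Let $M\subset\R^n$ be a smoothly embedded sphere with area $4\pi$ and $\W(M)\le5\pi$. After a rigid motion, $M$ has a conformal parameterization $f:\Sp^2\to M$, $df\otimes df=e^{2u}g_{\Sp^2}$, with
\[
\|f-\id\|_{W^{2,2}(\Sp^2)}+\|u\|_{L^\infty(\Sp^2)}\le C(n)\big(\W(M)-4\pi\big)^{1/2}.
\]
\end{theorem}

Bi and Zhou extended this estimate to varifolds of integer multiplicity.

\begin{theorem}[{\cite[Theorem 1.3 and Corollary 5.4]{BZ}}]\label{thm:BZ}
Let $V$ be an integral varifold satisfying \eqref{hyp} with $\delta<\delta_0(n)$. After a rigid motion, $\Sigma$ has a conformal parameterization $\Phi:\Sp^2\to\Sigma$, $d\Phi\otimes d\Phi=e^{2v}g_{\Sp^2}$, with
\[
\|\Phi-\id\|_{W^{2,2}(\Sp^2)}+\|v\|_{L^\infty(\Sp^2)}\le C\delta .
\]
For $n=3$ one can take $\delta_0^2=2\pi$.
\end{theorem}

Integrality enters their proof twice. It makes $H$ perpendicular \cite{Br}, so that Simon's monotonicity formula \cite{Si93,KS} applies. It is also a hypothesis of their bi-Lipschitz regularity theorem under the critical Allard condition \cite{BZ22}. For real multiplicity and perpendicular $H$, Zhou \cite{Zh} had obtained bi-H\"older regularity.

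For general multiplicities the problem changes. A smooth surface with multiplicity $\theta$ has $H^\top=\nabla\theta/\theta$, so $\W$ contains the Dirichlet energy of $\sqrt\theta$. Hence $\theta$ can be large on a small set at little cost, and there the surface can split into several sheets. Theorem \ref{thm:BZ} is therefore false under \eqref{hyp} alone. Our main result says that it fails only on an exponentially small set, and identifies the exponent. Put
\[
\Lambda=4\pi(\sqrt2-1)^2 .
\]

\begin{theorem}\label{thm:main}
For $n\ge3$ and $\eta\in(0,1)$ there are $C=C(n)$ and $\delta_0=\delta_0(n,\eta)>0$ with the following property. Let $V$ be a rectifiable $2$-varifold in $\R^n$ satisfying \eqref{hyp} with $0<\delta<\delta_0$. After a rigid motion, there are a bi-Lipschitz conformal embedding $\Phi:\Sp^2\to\R^n$, $d\Phi\otimes d\Phi=e^{2v}g_{\Sp^2}$, and a function $\vartheta:\Sp^2\to[1,2]$ such that
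\begin{equation}\label{main1}
\|\Phi-\id\|_{W^{2,2}(\Sp^2)}+\|v\|_{L^\infty(\Sp^2)}+\|\vartheta-1\|_{W^{1,2}(\Sp^2)}\le C\delta
\end{equation}
and, in total variation,
\begin{equation}\label{main2}
\big|\mu-(\vartheta\circ\Phi^{-1})\,\Ha^2\llcorner\Phi(\Sp^2)\big|(\R^n)\le\exp\Big(-\frac{\Lambda-\eta}{\delta^2}\Big).
\end{equation}
The left side of \eqref{main2} vanishes, so that $\Sigma=\Phi(\Sp^2)$ and $\theta\circ\Phi=\vartheta$, in each of the following cases:
\begin{enumerate}
\item $H$ is perpendicular, and then $\theta$ is constant;
\item $\theta\le2-\eta$ holds $\mu$-almost everywhere.
\end{enumerate}
\end{theorem}

Case (1) contains Theorem \ref{thm:BZ} for small $\delta$, and its proof does not use \cite{BZ22}. Theorem \ref{thm:example} shows that $\Lambda$ cannot be replaced by a larger number, and that the bound in (2) cannot be relaxed to $\theta\le2$. We do not know whether \eqref{main2} holds with $\eta=0$.

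In the perpendicular case we also remove the smallness of $\delta$. Theorem \ref{thm:6pi} shows that $\theta$ is constant whenever $\W(V)<6\pi$, in every codimension, and $6\pi$ is optimal. So below this energy Brakke's perpendicularity theorem has a converse: up to a constant factor, $V$ is integral. In particular, the sharp range $\delta^2<2\pi$ in $\R^3$ persists for real multiplicities. For $n\ge4$ the same range would require Kusner's conjecture \cite{Ku} that closed surfaces of energy below $6\pi$ are spheres. We do not prove that conjecture; see \cite{BK,CLW,NW} for recent progress on it.

The proof has three ingredients. In Section \ref{sec:pre} we average the monotonicity formula against the logarithmic equilibrium measure of $\Sigma$ and weight it by the exponential of the equilibrium potential. The weight absorbs $H^\top$, and we obtain $\|H^\top\|_{L^2}\le2\delta$. In the same section, a sharp growth estimate for the square root of the density ratio shows that this ratio stays below $2$ down to an exponentially small scale. In Section \ref{sec:smooth} we smooth $V$ at any variable scale at which it is flat with density ratio below $2$, with almost no increase of energy. Section \ref{sec:proof} applies Theorem \ref{thm:LS} to the smoothed surfaces and proves Theorem \ref{thm:main}. Section \ref{sec:sharp} treats the constants $\Lambda$, $2$ and $6\pi$.

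\section{Preliminaries}\label{sec:pre}

Unless stated otherwise, $V$ is a nonzero rectifiable $2$-varifold with $\theta\ge1$, finite mass and $H\in L^2(d\mu)$. Constants $C,c$ depend only on $n$. Balls are open, $P(y)$ is the projection onto the tangent plane at $y$, and $\nabla$ is the tangential gradient. We set
\begin{gather*}
\Theta(x,t)=\frac{\mu(B(x,t))}{\pi t^2},\qquad h(x,t)^2=\int_{B(x,t)}|H|^2d\mu,\\
\beta(x,t)^2=\min_T\frac1{t^4}\int_{B(x,t)}\dist(y,T)^2d\mu,\qquad E(x,t)^2=\beta(x,t)^2+h(x,t)^2,
\end{gather*}
where $T$ ranges over affine $2$-planes.

We use three classical facts, none of which needs integrality.
\begin{itemize}
\item \emph{Allard's compactness theorem} \cite{Al}, \cite[42.7, 42.8]{Si83}. Rectifiable varifolds with $\theta\ge1$ and locally uniformly bounded mass and first variation subconverge to a rectifiable varifold with $\theta\ge1$. The limit is integral if they are.
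\item \emph{The constancy theorem} \cite[41.1]{Si83}. A stationary varifold supported in a connected submanifold of its own dimension is a constant multiple of that submanifold.
\item \emph{The Sobolev inequality} \cite{MS}, \cite[18.6]{Si83}. For $0\le f\in C^1_c(\R^n)$,
\begin{equation}\label{sob}
\|f\|_{L^2(d\mu)}\le C\int(|\nabla f|+f|H|)\,d\mu .
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:basic}
There are $h_0,c_0>0$, depending only on $n$, such that the following hold.
\begin{enumerate}
\item If $x\in\Sigma$ and $h(x,t)\le h_0$, then $\mu(B(x,t))\ge c_0t^2$. In particular $\Sigma$ is compact.
\item $\mu(B(x,t))\le\frac t2\int|H|\,d\mu$ for all $x$ and $t$.
\item $\liminf_{t\to0}\inf_{x\in\Sigma}\Theta(x,t)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sob}, the positive function $a(s)=\mu(B(x,s))$ satisfies $\sqrt a\le C(a'+h_0\sqrt a)$ for a.e.\ $s<t$. Absorbing the last term and integrating gives the bound in (1). As $|x|\to\infty$, both $h(x,1)$ and $\mu(B(x,1))$ tend to zero, so $\Sigma$ is bounded. For (2), test the first variation with $t(y-x)/\max\{|y-x|,t\}$.

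If (3) fails, rescale a sequence of offending balls to the unit ball. A subsequence converges there to a stationary varifold with $\theta\ge1$ and mass less than $\pi$. By (1) its support contains the origin. This contradicts the monotonicity formula for stationary varifolds.
\end{proof}

The next lemma is the source of the constant $\Lambda$.

\begin{lemma}\label{lem:density}
Let $x\in\Sigma$, $0<s<t$ and $h=h(x,t)\le1$. Put
\[
I(s)=\frac1{2\pi}\int_{B(x,t)\setminus B(x,s)}\frac{|H^\top\cdot(y-x)|}{|y-x|^2}\,d\mu .
\]
Then
\begin{align}
\Theta(x,s)&\le(1+h)\big(\Theta(x,t)+h+I(s)\big),\label{den1}\\
\sqrt{\Theta(x,s)}&\le(1+h)\bigg(\sqrt{\Theta(x,t)+h}+\|H^\top\|_{L^2}\sqrt{\frac{1+2\log(t/s)}{16\pi}}\bigg).\label{den2}
\end{align}
\end{lemma}

\begin{proof}
Take $x=0$ and write $B_s=B(0,s)$. As in \cite{Si93}, test with the field $(\max\{|y|,s\}^{-2}-t^{-2})_+\,y$. The quantity
\[
J(s)=\pi\Theta(0,s)+\frac1{16}\int_{B_s}|H^\perp|^2d\mu+\frac1{2s^2}\int_{B_s}H\cdot y\,d\mu
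\]
then satisfies
\begin{equation}\label{mono}
J(t)-J(s)=\int_{B_t\setminus B_s}\bigg(\Big|\frac{H^\perp}4+\frac{y^\perp}{|y|^2}\Big|^2+\frac{H^\top\cdot y}{2|y|^2}\bigg)d\mu\ge-\pi I(s).
\end{equation}
The last term of $J(s)$ has absolute value at most $\frac h2\sqrt{\pi\Theta(0,s)}\le\frac h4(\pi\Theta(0,s)+1)$, and likewise for $J(t)$. This gives \eqref{den1}.

Let $a=\Theta(0,t)+h$. The function $I$ is nonincreasing. It is continuous because $y^\top=0$ almost everywhere on each sphere $\partial B_s$. Hence
\begin{align*}
2\sqrt{a+I(s)}-2\sqrt a&=\frac1{2\pi}\int_{B_t\setminus B_s}\frac{|H^\top\cdot y|\,d\mu}{|y|^2\sqrt{a+I(|y|)}}\\
&\le\frac{\|H^\top\|_{L^2}}{2\pi}\bigg(\int_{B_t\setminus B_s}\frac{d\mu}{|y|^2(a+I(|y|))}\bigg)^{1/2}.
\end{align*}
Write $|y|^{-2}=t^{-2}+\int_{|y|}^t2\rho^{-3}d\rho$. By the monotonicity of $I$ and \eqref{den1}, the last integral is at most
\[
\frac{\mu(B_t)}{t^2a}+\int_s^t\frac{2\mu(B_\rho)}{\rho^3(a+I(\rho))}\,d\rho\le\pi(1+h)\Big(1+2\log\frac ts\Big).
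\]
A second use of \eqref{den1} yields \eqref{den2}.
\end{proof}

The tangential term in \eqref{mono} has no sign, and it is not controlled by $\W(V)$ as $s\to0$. We get around this with the equilibrium measure of $\Sigma$. The properties \eqref{potential} of its potential are classical, see \cite{La}.

\begin{pro}\label{pro:eq}
One always has $\int|H^\perp|^2d\mu\ge16\pi$. If \eqref{hyp} holds with $\delta\le1$, then $\diam\Sigma\le C$ and, for some $L_0=L_0(n)$,
\begin{equation}\label{Hest}
\int|H^\top|^2d\mu\le4\delta^2,\qquad\int(|H|^2-L_0)_+\,d\mu\le C\delta^2 .
\end{equation}
\end{pro}

\begin{proof}
For $s\in(0,1)$ let $G_s(\xi)=\frac12\log(s^2+|\xi|^2)$. Let $\sigma_s$ maximize $\iint G_s(y-x)\,d\sigma\,d\sigma$ among probability measures $\sigma$ on $\Sigma$. Call the maximum $I_s$ and put
\[
f_s(y)=\int G_s(y-x)\,d\sigma_s(x)-I_s .
\]
Varying $\sigma_s$ towards a Dirac mass gives $f_s\le0$ on $\Sigma$. Since $\int f_s\,d\sigma_s=0$, equality holds on $\spt\sigma_s$. If $x_0$ is a point of $\spt\sigma_s$ nearest to $y$, then $|x_0-x|\le2|y-x|$ for all $x\in\spt\sigma_s$. Thus
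\begin{equation}\label{potential}
f_s\le0\ \text{ on }\Sigma,\qquad f_s=0\ \text{ on }\spt\sigma_s,\qquad f_s\ge-\log2\ \text{ on }\R^n .
\end{equation}
Comparison with $\mu/\mu(\R^n)$ and Lemma \ref{lem:basic}(2) give $I_s\ge-\int|H|\,d\mu/\mu(\R^n)$. So the last inequality in \eqref{potential} implies, for $y$ in the convex hull of $\Sigma$,
\begin{equation}\label{noatom}
\sigma_s(B(y,t))\le\frac K{\log(1/2t)}\qquad\text{for }s\le t<\tfrac12 .
\end{equation}
Here $K$ depends only on upper bounds for $\diam\Sigma$ and $\int|H|\,d\mu/\mu(\R^n)$.

It follows that $s|Df_s(y)|\le\sigma_s(B(y,\sqrt s))+\sqrt s\to0$ uniformly on the convex hull as $s\to0$. For fixed $R$ we therefore have $f_s\ge-o(1)$ on $\Sigma\cap B(x,Rs)$, uniformly in $x\in\spt\sigma_s$. Use Lemma \ref{lem:basic}(3) on these balls and then let $R\to\infty$. For every $p>0$ this gives
\begin{equation}\label{delta}
\liminf_{s\to0}\iint e^{pf_s(y)}\frac{2s^2}{(s^2+|y-x|^2)^2}\,d\mu(y)\,d\sigma_s(x)\ge\int_{\R^2}\frac{2\,d\xi}{(1+|\xi|^2)^2}=2\pi .
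\end{equation}

Put $Z(x,y)=(y-x)^\perp/(s^2+|y-x|^2)$, with the normal part taken at $y$. Then
\[
\Div^\Sigma_yDG_s(y-x)+H^\perp\cdot DG_s(y-x)=\frac{2s^2}{(s^2+|y-x|^2)^2}+2\Big|Z+\frac{H^\perp}4\Big|^2-\frac{|H^\perp|^2}8 .
\]
Test the first variation with $X=e^{pf_s}Df_s$. The integrand $\Div^\Sigma X+H\cdot X$ is $e^{pf_s}$ times the sum of the $\sigma_s$-average of the last expression and
\[
p|\nabla f_s|^2+H^\top\cdot\nabla f_s\ge-\frac{|H^\top|^2}{4p}.
\]
Since $2^{-p}\le e^{pf_s}\le1$ on $\Sigma$, \eqref{delta} gives
\begin{equation}\label{key}
2\pi+2^{1-p}\limsup_{s\to0}\iint\Big|Z+\frac{H^\perp}4\Big|^2d\sigma_s\,d\mu\le\int\Big(\frac{|H^\perp|^2}8+\frac{|H^\top|^2}{4p}\Big)d\mu .
\end{equation}
Letting $p\to\infty$ proves the first assertion.

Now assume \eqref{hyp}. The bound for $H^\top$ follows at once. The set $\Sigma$ is connected, since two separated pieces would each have energy at least $4\pi$. By Lemma \ref{lem:basic}(1), there are at most $C$ disjoint unit balls centred on $\Sigma$. Hence $\diam\Sigma\le C$.

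By \eqref{noatom} there is now $t_1=t_1(n)$ with $\sigma_s(B(y,t_1))\le\frac12$ for $y\in\Sigma$ and $s\le t_1$. For $x$ outside this ball, $|Z(x,y)|\le1/t_1$. When $p=2$ the right side of \eqref{key} is at most $2\pi+\delta^2/2$. Therefore $\int(|H^\perp|-4/t_1)_+^2\,d\mu\le32\delta^2$, and \eqref{Hest} holds with $L_0=32/t_1^2$.
\end{proof}

\begin{corollary}\label{cor:conv}
Let $V_k$ satisfy \eqref{hyp} with $\delta_k\to0$. After rigid motions, a subsequence converges to $\underline v(\Sp^2,1)$ as varifolds, and the supports converge in Hausdorff distance.
\end{corollary}

\begin{proof}
After translations the supports lie in a fixed ball. A subsequential limit has $\theta\ge1$, mass $4\pi$ and $\W\le4\pi$. Its mean curvature is perpendicular by Proposition \ref{pro:eq}. A rectifiable varifold with these properties is a round sphere of multiplicity one \cite[Corollary 2.4]{BZ}. By \eqref{Hest} and Lemma \ref{lem:basic}(2), $h_k(x,t)^2\le C(t+\delta_k^2)$. So Lemma \ref{lem:basic}(1) gives the convergence of the supports.
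\end{proof}

Finally we record a weak form of the bi-Lipschitz argument of \cite[Section 3]{BZ}.

\begin{lemma}\label{lem:bilip}
Let $\Phi\in W^{2,2}(\Sp^2,\R^n)$ satisfy $d\Phi\otimes d\Phi=e^{2v}g_{\Sp^2}$ and $\|\Phi-\id\|_{W^{2,2}}+\|v\|_{L^\infty}\le a^2$, with $a$ small. Then $\Phi$ is $(1+Ca)$-bi-Lipschitz for the chordal distance, and
\[
\Ha^2(\Phi(\Sp^2)\cap B(x,t))\le(1+Ca)\pi t^2\qquad\text{for all }x\in\R^n,\ t\le a .
\]
\end{lemma}

\begin{proof}
Let $q,q'\in\Sp^2$ and $s=|q-q'|$. If $s\ge a$, use $\|\Phi-\id\|_{L^\infty}\le Ca^2$. Otherwise work in normal coordinates on the disc of radius $2s$ about $q$. There $\|D^2\Phi\|_{L^2}\le Ca$, and $D\Phi$ is almost everywhere within $Ca$ of a linear isometry. By the Sobolev--Poincar\'e inequality, $D\Phi$ differs from its mean by at most $Ca$ in the averaged $L^4$ norm. So the mean is within $Ca$ of an isometry, and Morrey's inequality gives $\big||\Phi(q)-\Phi(q')|-s\big|\le Cas$. The area bound follows from the isodiametric inequality applied to $\Phi^{-1}(B(x,t))$.
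\end{proof}

\section{Quantitative smoothing below density two}\label{sec:smooth}

Fix $\gamma\in(0,1)$. Let $T=\R^2\times\{0\}$, let $P_0$ be the projection onto $T$, and let $D_R=T\cap B(0,R)$. We write $y=(y',y'')\in\R^2\times\R^{n-2}$.

We begin with a blow-up lemma. Its point is that two sheets would have total density at least $2$. The same principle underlies the Poincar\'e inequalities of Hutchinson \cite{Hu} and Menne \cite{Me}.

\begin{lemma}\label{lem:blow}
Let $V_k$ be varifolds and let $x_k\in\Sigma_k\cap T^\perp$. Suppose that $\Theta_k(x_k,R)\le2-\gamma$, that $T$ realizes $\beta_k(x_k,R)$, and that $E_k(x_k,R)\le\varepsilon_k$ with $0<\varepsilon_k\to0$. Then $x_k\to0$, and along a subsequence the following hold locally in $B(0,R)$.
\begin{enumerate}
\item $V_k\to\underline v(T,\theta_0)$ for a constant $\theta_0\in[1,2-\gamma]$, the supports converge in Hausdorff distance, and $\|P-P_0\|_{L^2(d\mu_k)}=O(\varepsilon_k)$.
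\item There is $u\in L^2(D_R,\R^{n-2})$ such that
\[
\int\Psi(y,y''/\varepsilon_k)\,d\mu_k\to\theta_0\int_{D_R}\Psi(y,u(y))\,dy
\]
for each continuous $\Psi$ with compact support in $y\in B(0,R)$ and at most quadratic growth in the second variable.
\item $\varepsilon_k^{-1}H_k\mu_k\rightharpoonup\theta_0F\,\Ha^2\llcorner T$ for some $F\in L^2(D_R,\R^n)$, and $\Delta u=F''$.
\end{enumerate}
Moreover $\|u\|_{L^2}\le R^2\liminf\beta_k(x_k,R)/\varepsilon_k$ and $\|F\|_{L^2}\le\liminf h_k(x_k,R)/\varepsilon_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(1), $|y''|\to0$ uniformly on $\Sigma_k\cap B(x_k,R')$ for each $R'<R$. The compactness and constancy theorems now give the convergence in (1). For a cutoff function $\zeta$, the test field $\zeta^2(0,y'')$ gives
\[
\int\zeta^2|P-P_0|^2d\mu_k=2\int\zeta^2|\nabla y''|^2d\mu_k\le C(\zeta,R)\,\varepsilon_k^2 .
\]
So $u_k=y''/\varepsilon_k$ and $\nabla u_k$ are locally bounded in $L^2(d\mu_k)$. Apply \eqref{sob} to $\zeta^2|u_k|^2$ and absorb the term containing $H_k$. This shows that $u_k$ is locally bounded in $L^4(d\mu_k)$.

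The push-forwards of $\mu_k$ under $y\mapsto(y,u_k(y))$ therefore subconverge to a measure $\nu$ whose first marginal is $\theta_0\Ha^2\llcorner D_R$. For (2) it remains to show that $\nu$ is concentrated on a graph.

Fix a component $u^j$, numbers $c_1<c_2$ and $R'<R$. By slicing \cite[4.10]{Al} and the bound for $\nabla u_k$, there are $a_k\in(c_1,c_2)$ such that the restrictions of $V_k$ to $\{u_k^j>a_k\}$ and to $\{u_k^j\le a_k\}$ have uniformly bounded first variation in $B(0,R')$. They subconverge to two rectifiable varifolds, each of multiplicity at least one, whose sum is $\underline v(T,\theta_0)$. As $\theta_0<2$, these limits are mutually singular. Hence so are the first marginals of $\nu\llcorner\{u^j>c_2\}$ and $\nu\llcorner\{u^j<c_1\}$. Taking all $j$ and all rational $c_1<c_2$, we see that almost every fibre measure of $\nu$ is a Dirac mass.

The existence of $F$ and the two norm bounds follow from weak compactness and lower semicontinuity. For $\psi\in C_c^\infty(D_R)$, regarded as a function of $y'$, and $3\le j\le n$, test with $\psi e_j-y_jD\psi$, cut off away from $T$. The first order terms cancel and leave
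\[
\int y_j\tr(PD^2\psi)\,d\mu_k=\int(\psi H_k\cdot e_j-y_jH_k\cdot D\psi)\,d\mu_k .
\]
Dividing by $\varepsilon_k$ and passing to the limit gives $\Delta u=F''$.
\end{proof}

\begin{corollary}\label{cor:decay}
There are $\alpha=\alpha(n)>0$ and $\varepsilon_0=\varepsilon_0(n,\gamma)>0$ with the following property. If $x\in\Sigma$, $E(x,t_0)\le\varepsilon_0$ and $\Theta(x,\cdot)\le2-\gamma$ on $[t,t_0]$, then
\[
E(x,t)\le C(t/t_0)^\alpha E(x,t_0)+C\,h(x,\sqrt{tt_0}).
\]
\end{corollary}

\begin{proof}
We claim that there are $\kappa\in(0,1)$ and $C_0$, depending only on $n$, such that
\begin{equation}\label{step}
\beta(x,\kappa s)\le\tfrac12\beta(x,s)+C_0h(x,s)
\end{equation}
whenever $\Theta(x,s)\le2-\gamma$ and $E(x,s)$ is small in terms of $n$ and $\gamma$. Otherwise apply Lemma \ref{lem:blow} to a sequence of counterexamples, with $R=s=1$ and $\varepsilon_k=E_k(x_k,1)$. Let $\bar\beta$ and $\bar h$ be the limits of $\beta_k(x_k,1)/\varepsilon_k$ and $h_k(x_k,1)/\varepsilon_k$, so that $\bar\beta^2+\bar h^2=1$.

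Write $u=u_0+u_1$ with $u_0$ harmonic and $\|u_1\|_{L^2}\le C\bar h$. Let $l$ be the affine Taylor polynomial of $u_0$ at $0$. Using the graph of $\varepsilon_kl$ as a competitor, we get
\[
\tfrac12\bar\beta+C_0\bar h\le\limsup_k\frac{\beta_k(x_k,\kappa)}{\varepsilon_k}\le C\kappa(\bar\beta+\bar h)+C\kappa^{-2}\bar h .
\]
This is false if $\kappa$ is small and $C_0$ is then large, which proves \eqref{step}.

Iterating \eqref{step} gives $E(x,s)\le C(s/t_0)^{2\alpha}E(x,t_0)+Ch(x,t_0)$ for $s\in[t,t_0]$. Apply this once more with $\sqrt{tt_0}$ in place of $t_0$.
\end{proof}

We now smooth $V$ in the spirit of Reifenberg \cite{Re}. As in \cite{FMN}, the smooth surface is defined as the zero set of a section of an approximate normal bundle. Fix a smooth radial function $\varphi$ on $\R^n$, positive on $B(0,1)$ and zero elsewhere, with $\int_T\varphi\,d\Ha^2=1$. Let $r:\R^n\to(0,\infty)$ be smooth with $|Dr|\le10^{-3}$. For $z$ in $\Omega=\{z:\dist(z,\Sigma)<r(z)/10\}$ put
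\begin{gather*}
\varphi_z(y)=\frac1{r(z)^2}\varphi\Big(\frac{y-z}{r(z)}\Big),\qquad m(z)=\int\varphi_z\,d\mu,\qquad\vartheta(z)=\max\{m(z),1\},\\
b(z)=\frac1{m(z)}\int\varphi_z(y)\,y\,d\mu,\qquad\bar P(z)=\frac1{m(z)}\int\varphi_zP\,d\mu .
\end{gather*}
Let $Q(z)$ be the projection onto the sum of the eigenspaces of $\bar P(z)$ with eigenvalue less than $\frac12$, and define
\[
M=\{z\in\Omega:\ Q(z)(z-b(z))=0\}.
\]
Where $M$ is a surface, $A_M$ and $H_M$ denote its second fundamental form and mean curvature.

\begin{lemma}\label{lem:local}
For $\tau\in(0,\frac1{100})$ there is $\lambda=\lambda(n,\gamma,\tau)\in(0,h_0)$ with the following property. Let $x\in\Sigma$ and $r_0=r(x)$. Suppose that
\begin{equation}\label{good}
\begin{gathered}
\Theta(x,t)\le2-\gamma\ \text{ and }\ E(x,t)\le\lambda\quad\text{for }t\in\{10r_0,40r_0\},\\
|Dr|+r|D^2r|\le\lambda\quad\text{on }B(x,40r_0).
\end{gathered}
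\end{equation}
Then in $\Omega\cap B(x,20r_0)$ the projection $Q$ is smooth of rank $n-2$, and $M$ is a transversally cut out smooth surface of area at most $Cr_0^2$. With $E=E(x,10r_0)$, every $z\in M\cap B(x,2r_0)$ satisfies
\begin{gather}
\dist(z,\Sigma)\le\tau r_0,\qquad1-\tau\le m(z)\le2,\label{l1}\\
\vartheta(z)|H_M(z)|^2\le\int\varphi_z|H|^2d\mu+\tau r_0^{-2}E^2,\label{l2}\\
|\nabla^Mm(z)|^2\le2\int\varphi_z|H^\top|^2d\mu+\tau r_0^{-2}E^2.\label{l3}
\end{gather}
Furthermore,
\begin{gather}
\Big|\int_M\varphi_z(x)\,d\Ha^2(z)-1\Big|\le\tau,\label{l4}\\
r_0^{-4}\int_{B(x,r_0)}\dist(y,M)^2d\mu\le Ch(x,10r_0)^2+\tau E^2,\label{l5}\\
\beta(x,10r_0)^2\le Cr_0^{-4}\int_{B(x,10r_0)}\dist(y,M)^2d\mu+C\int_{M\cap B(x,20r_0)}|A_M|^2 .\label{l6}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to take a sequence satisfying \eqref{good} with $\lambda_k\to0$ and to verify the conclusions along a subsequence. Scale so that $r_0=1$; then $r_k\to1$ in $C^2$. After rigid motions, apply Lemma \ref{lem:blow} with $R=10$ and $\varepsilon_k=E_k(x_k,10)$. (If this number is zero, $V_k$ is a constant multiple of $T$ in $B(x_k,10)$, and all terms below that are $O(\varepsilon_k)$ vanish.)

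\emph{Step 1: $M$ is a graph.} Work on the cylinder $\{|z'|\le5,\ |z''|\le\frac15\}$, which contains $\Omega_k\cap B(x_k,5)$ for large $k$. There $m_k\ge c$, and in the $C^2$ norm
\[
\bar P_k-P_0=O(\varepsilon_k),\qquad b_k'-z'\to0,\qquad\frac{b_k''(z)}{\varepsilon_k}\to\frac{\int_T\varphi(y-z)u(y)\,dy}{\int_T\varphi(y-z)\,dy}.
\]
The second limit uses that $\varphi$ is radial. In particular $Q_k$ is smooth and $Q_k-Q_0=O(\varepsilon_k)$ in $C^2$, where $Q_0=I-P_0$. Since $Q_0$ is injective on the range of $Q_k$, the equation of $M_k$ is equivalent to
\[
z''=b_k''(z)-(Q_0Q_kQ_0)^{-1}Q_0Q_kP_0\,(z-b_k(z)),
\]
the inverse being taken on $T^\perp$. The right side is $O(\varepsilon_k)$ in $C^2$, and its second term is $o(\varepsilon_k)$. By the contraction principle and the implicit function theorem, $M_k$ is cut out transversally in $B(x_k,5)$. It agrees there with the graph of a map $w_k:D_5\to\R^{n-2}$, and
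\begin{equation}\label{graph}
w_k/\varepsilon_k\to\varphi*u\quad\text{in }C^2(D_5),
\end{equation}
where the convolution is taken on $T$. On this graph $m_k\to\theta_0$ and $\vartheta_k\to\theta_0$ uniformly. This gives \eqref{l1}. It also gives \eqref{l4}, because $\varphi_z(x_k)\ne0$ forces $|z-x_k|<2$.

The same argument with $R=40$ shows that, in $B(x_k,20)$, $M_k$ is the graph of a map $\tilde w_k\to0$ in $C^2$ over a possibly different plane. On the disc of radius $15$, $\tilde w_k$ is uniformly within $C\|D^2\tilde w_k\|_{L^2}$ of an affine map, and $|D^2\tilde w_k|\le C|A_{M_k}|$. For $y\in\Sigma_k\cap B(x_k,10)$ the nearest point of $M_k$ lies over this disc. This proves the area bound and \eqref{l6}.

\emph{Step 2: mean curvature and distance.} By \eqref{graph} and Lemma \ref{lem:blow}(3), uniformly for $z$ on the graph of $w_k$,
\[
H_{M_k}(z)=\frac1{m_k(z)}\int\varphi_z\,Q_0H_k\,d\mu_k+o(\varepsilon_k).
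\]
The Cauchy--Schwarz inequality gives \eqref{l2}. Convolution with $\varphi$ fixes harmonic functions, so $\|u-\varphi*u\|_{L^2(D_2)}\le C\|F\|_{L^2(D_{10})}$. Since $\dist(y,M_k)\le|y''-w_k(y')|$, Lemma \ref{lem:blow}(2) gives \eqref{l5}.

\emph{Step 3: multiplicity.} Let $e$ be a unit tangent vector of $M_k$ at $z$. Differentiate $m_k$, and use the first variation formula for the fields $\varphi_ze$ and $\varphi_z(y)(y-z)$. The result is
\begin{align*}
D_em_k(z)={}&\int\big(\varphi_zH_k\cdot e-(D\varphi_z)^\perp\cdot e^\perp\big)d\mu_k\\
&+\frac{D_er_k(z)}{r_k(z)}\int\big(\varphi_zH_k\cdot(y-z)-(D\varphi_z)^\perp\cdot(y-z)^\perp\big)d\mu_k .
\end{align*}
Here $D\varphi_z(y)$ is a bounded multiple of $y-z$, and on the support of $\varphi_z$
\[
|e^\perp|+|(y-z)^\perp|\le C(|P-P_0|+|y''|+\varepsilon_k).
\]
The right side of this inequality is $O(\varepsilon_k)$ in $L^2(d\mu_k)$. As $Dr_k\to0$, we obtain $D_em_k(z)=\int\varphi_zH_k^\top\cdot e\,d\mu_k+o(\varepsilon_k)$. Since $m_k\le2$, \eqref{l3} follows.
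\end{proof}

We call $x$ \emph{$\tau$-good} if \eqref{good} holds with $\lambda=\lambda(n,\gamma,\tau)$. For $L\ge0$ put
\[
\mathcal E(L)=\int_M(|A_M|^2-L)_+\,d\Ha^2+\int(|H|^2-L)_+\,d\mu .
\]

\begin{pro}\label{pro:global}
There is $\tau_0(n)>0$ with the following property. Let $0<\tau'\le\tau\le\tau_0$ and let $U$ be open. Suppose that every $x\in\Sigma$ is $\tau$-good, and that $x$ is $\tau'$-good unless $B(x,r(x))\subset U$. Then $M$ is a smooth closed embedded surface with $c\mu(\R^n)\le\Ha^2(M)\le C\mu(\R^n)$. For every $L\ge0$, with $\mathcal R=\tau'\mathcal E(0)+\tau\big(\mathcal E(L)+L\mu(U)\big)$,
\begin{equation}\label{g1}
\int_M\vartheta|H_M|^2\le\int|H|^2d\mu+C\mathcal R,\qquad\int_M|\nabla^Mm|^2\le4\int|H^\top|^2d\mu+C\mathcal R .
\end{equation}
If $\psi$ is continuous and $|\psi|\le1$, then
\begin{equation}\label{g2}
\Big|\int_M\psi\vartheta\,d\Ha^2-\int\psi\,d\mu\Big|\le C\mu(U)+C(\tau'+\omega)\mu(\R^n),
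\end{equation}
where $\omega=\sup\{|\psi(z)-\psi(y)|:\ y\in\Sigma\setminus U,\ |z-y|\le2r(y)\}$.
\end{pro}

\begin{proof}
Choose a maximal disjoint family of balls $B(x_i,r_i/4)$ with $x_i\in\Sigma$ and $r_i=r(x_i)$. It is finite, the balls $B_i=B(x_i,r_i)$ cover $\Omega$, and the balls $40B_i$ have overlap at most $C$. By \eqref{l1}, $M$ stays away from $\partial\Omega$, so it is a closed surface. The area bounds follow from \eqref{l1}, \eqref{l4} and Fubini's theorem.

Call $i$ \emph{bad} if $B_i\subset U$. Lemma \ref{lem:basic}(1) gives
\begin{equation}\label{radii}
\sum_ir_i^2\le C\mu(\R^n),\qquad\sum_{i\text{ bad}}r_i^2\le C\mu(U).
\end{equation}
Let $E_i=E(x_i,10r_i)$, and write $i\sim j$ if $10B_i\cap10B_j\ne\emptyset$. Each index has at most $N=N(n)$ neighbours. If $i\sim j$, then $r_j\le2r_i$ and $10B_j\subset40B_i$. Apply \eqref{l6} at $x_i$ and \eqref{l5} at its neighbours. For some $C_1=C_1(n)$ we get
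\begin{gather*}
E_i^2\le C_1Lr_i^2+C_1S_i+C_1\tau\sum_{j\sim i}E_j^2,\\
S_i:=\int_{M\cap20B_i}(|A_M|^2-L)_++\int_{40B_i}(|H|^2-L)_+\,d\mu .
\end{gather*}
If $8C_1N\tau\le1$, the numbers $a_i=(E_i^2-2C_1Lr_i^2)_+$ satisfy $a_i\le C_1S_i+C_1\tau\sum_{j\sim i}a_j$. Summing and absorbing gives $\sum a_i\le C\mathcal E(L)$. Together with the case $L=0$ and \eqref{radii}, this yields
\begin{equation}\label{sumE}
\sum_iE_i^2\le C\mathcal E(0),\qquad\sum_{i\text{ bad}}E_i^2\le C\big(\mathcal E(L)+L\mu(U)\big).
\end{equation}

Now integrate \eqref{l2} and \eqref{l3} over $M$. By \eqref{sumE} the error terms contribute at most $C\mathcal R$. By \eqref{l4},
\[
\Big|\int_M\varphi_z(y)\,d\Ha^2(z)-1\Big|\le\tau'+\tau\mathbf 1_U(y)\qquad\text{for }y\in\Sigma .
\]
Since $\int_U|H|^2d\mu\le\mathcal E(L)+L\mu(U)$, Fubini's theorem gives \eqref{g1}. It also gives \eqref{g2} with $m$ in place of $\vartheta$. Finally, \eqref{l1} and \eqref{radii} show that $\int_M|\vartheta-m|\le C\tau'\mu(\R^n)+C\mu(U)$.
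\end{proof}

\begin{remark}\label{rem:top}
In this proposition $M$ is the transversal zero set of a section of the bundle $\operatorname{im}Q$, and it stays away from $\partial\Omega$. So its diffeomorphism type is locally constant among pairs $(V,r)$ satisfying the hypotheses, when $r$ varies in $C^1_{loc}$, $V$ in the varifold topology and $\Sigma$ in Hausdorff distance.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We choose $\gamma\le\eta/4$ small in terms of $\eta$, and $\tau\le\tau_0$ small in terms of $n$. Let $\lambda=\lambda(n,\gamma,\tau)$, and let $\lambda_1$ be small in terms of $n$ and $\lambda$. We then choose $t_0\le\frac12$, and finally $\delta_0$. Constants $C'$ may depend on $n$ and $\eta$.

\emph{Step 1: the density ratios.} On $\Sp^2$ one has $\Theta(x,t)=1$ and $\beta(x,t)\le Ct$ for $t\le1$. By Corollary \ref{cor:conv} and \eqref{Hest}, if $\delta_0$ is small in terms of $t_0$, then
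\[
\Theta(x,t_0)\le1+\gamma,\qquad E(x,t_0)\le Ct_0\le\min\{\varepsilon_0,\gamma/20\}\qquad\text{for all }x\in\Sigma .
\]
With the convention $\sup\emptyset=0$, define
\begin{align*}
t_*&=\sup\{t\le t_0:\ \Theta(x,t)>2-2\gamma\text{ for some }x\in\Sigma\},\\
s(x)&=\sup\{t\le t_0:\ \Theta(x,t)>2-\gamma\}\le t_*\qquad(x\in\Sigma).
\end{align*}
Suppose that $\Theta(x,t)>2-2\gamma$. Then \eqref{den2} and $\|H^\top\|_{L^2}\le2\delta$ give
\[
\delta^2\Big(1+2\log\frac{t_0}t\Big)\ge4\pi(\sqrt2-1)^2-C\gamma ,
\]
with an absolute constant $C$. For small $\gamma$ it follows that
\begin{equation}\label{tstar}
t_*^2\le\exp\Big(-\frac{\Lambda-\eta}{\delta^2}\Big).
\end{equation}

\emph{Step 2: the exceptional set.} Let $U=\bigcup_{s(x)>0}B(x,s(x)/\lambda_1)$. We claim that
\begin{equation}\label{U}
\mu(U)\le C'\delta^2t_*^2 .
\end{equation}
Let $s(x)>0$, and pick $s\in(s(x)/2,s(x)]$ with $\Theta(x,s)>2-\gamma$. Since $\Theta(x,2t_*)\le2-2\gamma$, \eqref{den1} gives
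\[
\int_{B(x,2t_*)\setminus B(x,s)}\frac{|H^\top|}{|y-x|}\,d\mu\ge\pi\gamma .
\]
Consider the radii $t=2^{1-j}t_*>s$, $j\ge0$. For each of them $\mu(B(x,t))\le\mu(B(x,2t))\le8\pi t^2$. So the annulus $B(x,t)\setminus B(x,t/2)$ contributes at most $C\|H^\top\|_{L^2(B(x,t))}$ to the integral. These radii sum to at most $4t_*$. Hence one of them, which we call $t(x)$, satisfies
\[
t(x)^2\le C\gamma^{-2}t_*^2\int_{B(x,t(x))}|H^\top|^2d\mu,\qquad s(x)/2<t(x)\le2t_* .
\]
Vitali's lemma gives disjoint balls $B(x_j,t(x_j))$ such that the balls $B(x_j,7t(x_j)/\lambda_1)$ cover $U$. The radii of the latter lie in $(s(x_j),t_0]$, so their density ratios are at most $2$. Summing and using \eqref{Hest} proves \eqref{U}. In particular $\mu(U)\le\delta^2$ if $\delta_0$ is small.

\emph{Step 3: the smooth surfaces.} Let $d=\dist(\cdot,\R^n\setminus U)$ and $\rho_1=t_0/100$. If $\delta_0$ is small, $U$ lies in a thin neighbourhood of a unit sphere, so $d\le\rho_1$. For $0<\rho\le\rho_1$ put $g=\max\{\lambda_1d,\rho\}$ and
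\[
r_\rho(z)=\frac{\int_{\R^n}k(z,w)g(w)\,dw}{\int_{\R^n}k(z,w)\,dw},\qquad k(z,w)=g(w)^{-n}\varphi\Big(\frac{z-w}{g(w)}\Big).
\]
The function $g$ is $\lambda_1$-Lipschitz, so $|g(w)-g(z)|\le2\lambda_1g(z)$ wherever $k(z,w)\neq0$. Hence $r_\rho$ is smooth, and
\[
g/2\le r_\rho\le2g,\qquad|Dr_\rho|+r_\rho|D^2r_\rho|\le C\lambda_1\le\min\{\lambda,10^{-3}\}.
\]
Also $r_\rho$ depends continuously on $\rho$ in $C^2_{loc}$, and $r_{\rho_1}\equiv\rho_1$. Let $M_\rho$, $m_\rho$, $\vartheta_\rho$ be the objects of Section \ref{sec:smooth} for $r=r_\rho$.

For $x\in\Sigma$ we have $g(x)\ge s(x)$, so $10r_\rho(x)$ and $40r_\rho(x)$ lie in $(s(x),t_0]$. Corollary \ref{cor:decay} bounds $E$ by $Ct_0$ at these scales. Thus every $x\in\Sigma$ is $\tau$-good if $t_0$ is small.

If $B(x,r_\rho(x))\not\subset U$, then $d(x)\le2g(x)$. This forces $g\equiv\rho$ on $B(x,100\rho)$, and so $r_\rho\equiv\rho$ on $B(x,40\rho)$. For the fixed varifold $V$ we have $\sup_xh(x,t)\to0$ as $t\to0$. By Corollary \ref{cor:decay}, all such points $x$ are $\tau'(\rho)$-good, where $\tau'(\rho)\le\tau$ and $\tau'(\rho)\to0$ as $\rho\to0$. So Proposition \ref{pro:global} applies.

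By Remark \ref{rem:top}, all the $M_\rho$ are diffeomorphic to $M_{\rho_1}$. By the same remark and Corollary \ref{cor:conv}, for small $\delta_0$ the surface $M_{\rho_1}$ is diffeomorphic to the one obtained from $\underline v(\Sp^2,1)$ with $r\equiv\rho_1$. That surface is invariant under $O(3)$ and lies near $\Sp^2$, so it is a union of spheres. The Gauss equation and the Gauss--Bonnet theorem now give
\begin{equation}\label{GB}
\int_{M_\rho}|A_{M_\rho}|^2=\int_{M_\rho}|H_{M_\rho}|^2-4\pi\chi(M_\rho)\le4\W(M_\rho).
\end{equation}

\emph{Step 4: their energy.} Insert \eqref{GB} into \eqref{g1} with $L=0$. If $\tau$ and $\delta_0$ are small we can absorb the error term, and we obtain $\W(M_\rho)\le5\pi$ and $\mathcal E(0)\le C$. Each component has energy at least $4\pi$, so $M_\rho$ is a single sphere.

Put $X_\rho=\W(M_\rho)-4\pi\ge0$ and write $\Ha^2(M_\rho)=4\pi R_\rho^2$, where $c\le R_\rho\le C$. By Theorem \ref{thm:LS}, after a rigid motion $M_\rho$ is parameterized by $\Phi_\rho=R_\rho f_\rho$, with $df_\rho\otimes df_\rho=e^{2u_\rho}g_{\Sp^2}$ and
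\begin{equation}\label{frho}
\|f_\rho-\id\|_{W^{2,2}}^2+\|u_\rho\|_{L^\infty}^2\le CX_\rho .
\end{equation}
In particular $|A_{M_\rho}|^2\circ\Phi_\rho\le C+C|\nabla^2(f_\rho-\id)|^2$. With \eqref{Hest}, this gives $\mathcal E(L)\le C(X_\rho+\delta^2)$ for some $L=L(n)$.

Take $\rho$ so small that $\tau'(\rho)\le\delta^2$, and use \eqref{g1} with this $L$:
\[
4X_\rho+\int_{M_\rho}(\vartheta_\rho-1)|H_{M_\rho}|^2\le C\delta^2+C\tau X_\rho .
\]
For $\tau=\tau(n)$ small the last term is absorbed. With the second inequality in \eqref{g1}, we conclude that
\begin{equation}\label{final}
X_\rho+\int_{M_\rho}(\vartheta_\rho-1)|H_{M_\rho}|^2+\int_{M_\rho}|\nabla\vartheta_\rho|^2\le C\delta^2 .
\end{equation}

Regard $\vartheta_\rho$ as a function on $\Sp^2$ through $\Phi_\rho$; this does not change its Dirichlet energy. The measure $|H_{M_\rho}|^2d\Ha^2$ pulls back to $e^{-2u_\rho}|\Delta f_\rho|^2d\Ha^2$. By \eqref{frho} this density is at least $1$ on half of $\Sp^2$. So \eqref{final} and the Poincar\'e inequality give $\|\vartheta_\rho-1\|_{W^{1,2}}\le C\delta$. By \eqref{g2} with $\psi=1$,
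\[
\Big|R_\rho^2\int_{\Sp^2}\vartheta_\rho e^{2u_\rho}d\Ha^2-4\pi\Big|\le C\delta^2 ,
\]
and therefore $|R_\rho-1|\le C\delta$. Thus $\Phi_\rho$ and $\vartheta_\rho$ satisfy \eqref{main1} with $C=C(n)$.

\emph{Step 5: the limit.} Let $\rho\to0$ along a sequence for which the rigid motions converge, $\Phi_\rho\rightharpoonup\Phi$ in $W^{2,2}$ and $\vartheta_\rho\rightharpoonup\vartheta$ in $W^{1,2}$. We may assume that $\Phi_\rho$ converges uniformly, and that $d\Phi_\rho$ and $\vartheta_\rho$ converge boundedly almost everywhere. Then $\Phi$ is conformal, $1\le\vartheta\le2$, and \eqref{main1} holds. By Lemma \ref{lem:bilip}, $\Phi$ is a bi-Lipschitz embedding.

Since $r_\rho=\rho$ on $\Sigma\setminus U$, both $\tau'$ and $\omega$ in \eqref{g2} tend to zero for each fixed $\psi$. Taking the supremum over $\psi$ afterwards, we get
\begin{equation}\label{TV}
\big|\mu-(\vartheta\circ\Phi^{-1})\,\Ha^2\llcorner\Phi(\Sp^2)\big|(\R^n)\le C\mu(U)\le C'\delta^2t_*^2 .
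\end{equation}
For small $\delta_0$, this and \eqref{tstar} prove \eqref{main2}.

\emph{Step 6: the cases without error.} If $H^\top=0$, then \eqref{den1} gives $t_*=0$. So $U$ is empty and the left side of \eqref{TV} vanishes. We may also use \eqref{g1} with $\tau'(\rho)$ in place of $\tau$. This gives $\int|\nabla\vartheta_\rho|^2\to0$, so $\vartheta$ is constant.

Suppose instead that $\theta\le2-\eta$, and assume $t_*>0$. Choose $x\in\Sigma$ and $t\in(t_*/2,t_*]$ with $\Theta(x,t)>2-2\gamma\ge2-\eta/2$. By \eqref{TV} and Lemma \ref{lem:bilip},
\[
2-\frac\eta2<\frac{(2-\eta)\Ha^2(\Phi(\Sp^2)\cap B(x,t))+\mu(\Sigma\setminus\Phi(\Sp^2))}{\pi t^2}\le(2-\eta)(1+C\sqrt\delta)+C'\delta^2 .
\]
This is impossible for small $\delta_0$. Hence $t_*=0$, and again the left side of \eqref{TV} vanishes. \qed

\section{Sharp constants}\label{sec:sharp}

We first show that the numbers $\Lambda$ and $2$ in Theorem \ref{thm:main} are optimal. The multiplicity in the example is built from Moser's truncated logarithm \cite{Mo}.

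\begin{theorem}\label{thm:example}
Let $n\ge3$ and $\eta,K>0$. For every sufficiently small $\delta>0$ there is a varifold satisfying \eqref{hyp} and $\theta\le2$, whose support is not a topological manifold, with the following property. If $\Phi$ is conformal and, after some rigid motion, $\|\Phi-\id\|_{W^{2,2}}+\|v\|_{L^\infty}\le K\delta$, then
\[
\mu(\Sigma\setminus\Phi(\Sp^2))\ge\exp\Big(-\frac{\Lambda+\eta}{\delta^2}\Big).
\]
\end{theorem}

\begin{proof}
Let $w$ be a stereographic coordinate on $\Sp^2$ vanishing at a point $x_0$. Define $a$ by $\log(\delta^2/a)=(\Lambda+\eta/2)/(2\delta^2)$, and put
\[
\phi=1+(\sqrt2-1)\min\Big\{1,\frac{\log_+(\delta^2/|w|)}{\log(\delta^2/a)}\Big\}.
\]
The varifold $\underline v(\Sp^2,\phi^2)$ has mean curvature $-2y+2\nabla\phi/\phi$. For small $\delta$ its energy is
\[
\int_{\Sp^2}(\phi^2+|\nabla\phi|^2)\le4\pi+C\delta^4+\frac{\Lambda}{\Lambda+\eta/2}\,\delta^2<4\pi+\delta^2 .
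\]
Its multiplicity equals $2$ on the cap $\{|w|<a\}=\Sp^2\cap B(x_0,t)$, where $a\le t\le2a$.

Let $S\subset\R^3$ be the normal graph over $\Sp^2$ of a smooth nonnegative function which is positive exactly on this cap. Set
\[
V=\underline v(\Sp^2,\phi^2-1)+\underline v(S,1).
\]
Then $1\le\theta\le2$, and three sheets of $\Sigma$ meet along the boundary of the cap. If the graph function is small enough in $C^2$, then $\W(V)<4\pi+\delta^2$ and $\Ha^2(\Sigma\cap B(x_0,t))\ge\frac74\pi t^2$. Dilate by a factor $1+O(\delta^4)$ to make the mass $4\pi$.

By Lemma \ref{lem:bilip}, the area ratio of $\Phi(\Sp^2)$ in the dilated ball is at most $\frac54$. Hence, for small $\delta$,
\[
\mu(\Sigma\setminus\Phi(\Sp^2))\ge a^2=\delta^4\exp\Big(-\frac{\Lambda+\eta/2}{\delta^2}\Big)\ge\exp\Big(-\frac{\Lambda+\eta}{\delta^2}\Big).\qedhere
\]
\end{proof}

We turn to the energy threshold in the perpendicular case. For integral cones the next lemma is contained in \cite{BZ,RS}. The proof given here allows real multiplicities.

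\begin{lemma}\label{lem:cone}
A nonzero stationary rectifiable $2$-cone with $\theta\ge1$ and density less than $\frac32$ at the vertex is a plane with constant multiplicity.
\end{lemma}

\begin{proof}
The link $\Gamma$ is a stationary rectifiable $1$-varifold in $\Sp^{n-1}$ of mass less than $3\pi$. Its density at a point $q\in\spt\Gamma$ equals that of the cone \cite[5.2]{Al}, and so lies in $[1,\frac32)$. Thus $\Ha^1(\spt\Gamma\cap B(q,t))<3t$ for small $t$. By the coarea inequality there is a small $t$ such that $\spt\Gamma\cap\partial B(q,t)$ has at most two points.

Let $l$ be a linear function vanishing at these points, and let $f(y)=q\cdot y$. Given $a>0$, let $\zeta$ be smooth, zero on $(-\infty,a]$, with $\zeta'>0$ on $(a,\infty)$. Consider the fields
\[
\zeta(l/f)(fDl-lDf)\qquad\text{and}\qquad\zeta(l/f)(q-fy)
\]
on $B(q,t)$. They are tangent to $\Sp^{n-1}$ and vanish near $\spt\Gamma\cap\partial B(q,t)$, so we may test with them. The first gives $\int\zeta'(l/f)f^2|\nabla(l/f)|^2=0$. The second then gives $\int\zeta(l/f)f=0$. Since $a$ and the sign of $l$ are arbitrary, $l=0$ on $\spt\Gamma\cap B(q,t)$.

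So near $q$ the support lies in a great circle, and the constancy theorem applies. Hence $\Gamma$ is a disjoint union of great circles with constant multiplicities. The mass bound leaves only one.
\end{proof}

\begin{theorem}\label{thm:6pi}
Let $V$ be a nonzero rectifiable $2$-varifold in $\R^n$ with $\theta\ge1$, finite mass, perpendicular mean curvature and $\W(V)<6\pi$. Then $\theta$ is a constant in $[1,\W(V)/4\pi]$, and $\Sigma$ is the image of a $W^{2,2}$ conformal embedding of a closed connected surface. If $n=3$ and \eqref{hyp} holds with $\delta^2<2\pi$, then the conclusion of Theorem \ref{thm:BZ} holds for $V$.
\end{theorem}

\begin{proof}
Since $H^\top=0$, \eqref{mono} shows that $J$ is nondecreasing, with limit $\W(V)/4$ at infinity. So the density exists and is less than $\frac32$ at every point. Also $\Theta(x,t)\le\frac74$ for all $x\in\Sigma$ once $t$ is small. We use Section \ref{sec:smooth} with $\gamma=\frac14$.

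Tangent varifolds of $V$ are stationary cones, hence planes by Lemma \ref{lem:cone}. So each $x_0\in\Sigma$ has an arbitrarily small scale $t_0$ with $E(x_0,2t_0)\le\varepsilon_0/4$. Then $E(x,t_0)\le\varepsilon_0$ for all $x\in\Sigma\cap B(x_0,t_0)$. Corollary \ref{cor:decay} and the compactness of $\Sigma$ give $\sup_{x\in\Sigma}E(x,t)\to0$ as $t\to0$.

Apply Proposition \ref{pro:global} with $r\equiv\rho\to0$, $U=\emptyset$, $L=0$ and $\tau=\tau'\to0$. By Remark \ref{rem:top}, $\chi(M_\rho)$ is independent of $\rho$ for small $\rho$. The identity in \eqref{GB} therefore lets us absorb the error term in \eqref{g1}. We obtain
\[
\limsup_{\rho\to0}\W(M_\rho)\le\W(V),\qquad\int_{M_\rho}|\nabla m_\rho|^2\to0,\qquad m_\rho\Ha^2\llcorner M_\rho\rightharpoonup\mu .
\]

We claim that, along a sequence, $m_\rho$ tends to a constant in measure. Otherwise there are $c_1<c_2$ such that, along a sequence, the areas of $\{m_\rho<c_1\}$ and $\{m_\rho>c_2\}$ in $M_\rho$ stay bounded away from zero. By the coarea formula there are regular values $c_\rho\in(c_1,c_2)$ whose level curves have length tending to zero. The two sides of these curves subconverge to nonzero compactly supported varifolds with $\theta\ge1$ and mean curvature in $L^2$. By lower semicontinuity their energies sum to at most $\W(V)<6\pi$. But each is at least $4\pi$ by Proposition \ref{pro:eq}. This proves the claim.

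Let $\theta_0\in[1,2]$ be the constant. Then $\Ha^2\llcorner M_\rho\rightharpoonup\mu/\theta_0$, so $\theta_0^{-1}V$ is integral by Allard's compactness theorem. Rupp and Scharrer \cite[Theorem 1.1]{RS} proved that an integral $2$-varifold of finite mass and energy less than $6\pi$ is induced by a $W^{2,2}$ conformal embedding of a closed connected surface; see also \cite[Theorem 5.2]{BZ}. Hence $\Sigma$ is such a surface and $\theta\equiv\theta_0$. Moreover $\W(V)\ge4\pi\theta_0$.

For the last assertion, dilate $\theta_0^{-1}V$ by $\sqrt{\theta_0}$, apply Theorem \ref{thm:BZ} and dilate back. Since $0\le\theta_0-1\le\delta^2/4\pi$, the estimate persists.
\end{proof}

\begin{remark}
The constant $6\pi$ is optimal for the constancy of $\theta$ as well as for regularity. For small $a\ge0$, take three half-planes with a common edge and multiplicities $1,1,1+a$, at angles that balance the weighted conormals. Invert in a point lying on none of the three planes. The result is a weighted double bubble with bounded perpendicular mean curvature. By \eqref{mono} at the centre of inversion, its energy is $2\pi(3+a)$. For $a=0$ this is the example used in \cite{BZ,RS}, and for $a>0$ the multiplicity is not constant.
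\end{remark}

\begin{thebibliography}{DM06}

\bibitem[Al72]{Al} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.

\bibitem[BK26]{BK} J.~Bernstein and D.~Ketover, \emph{Willmore energy and minimal fillings}, arXiv:2610.26331.

\bibitem[BZ22]{BZ22} Y.~Bi and J.~Zhou, \emph{Bi-Lipschitz regularity of 2-varifolds with the critical Allard condition}, arXiv:2212.03043.

\bibitem[BZ25]{BZ} Y.~Bi and J.~Zhou, \emph{Optimal rigidity estimates for varifolds almost minimizing the Willmore energy}, Trans. Amer. Math. Soc. (2025), 943--965; arXiv:2404.04160.

\bibitem[Br78]{Br} K.~A. Brakke, \emph{The motion of a surface by its mean curvature}, Princeton University Press, 1978.

\bibitem[CLW26]{CLW} A.~Carlotto, Y.~Li and Z.~Wang, \emph{Morse index characterization of the Veronese projective plane}, arXiv:2610.35820.

\bibitem[DM05]{DM1} C.~De Lellis and S.~M\"uller, \emph{Optimal rigidity estimates for nearly umbilical surfaces}, J. Differential Geom. \textbf{69} (2005), 75--110.

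\bibitem[DM06]{DM2} C.~De Lellis and S.~M\"uller, \emph{A $C^0$ estimate for nearly umbilical surfaces}, Calc. Var. Partial Differential Equations \textbf{26} (2006), 283--296.

\bibitem[FMN16]{FMN} C.~Fefferman, S.~Mitter and H.~Narayanan, \emph{Testing the manifold hypothesis}, J. Amer. Math. Soc. \textbf{29} (2016), 983--1049.

\bibitem[Hu90]{Hu} J.~E. Hutchinson, \emph{Poincar\'e--Sobolev and related inequalities for submanifolds of $\R^N$}, Pacific J. Math. \textbf{145} (1990), 59--69.

\bibitem[Ku96]{Ku} R.~Kusner, \emph{Estimates for the biharmonic energy on unbounded planar domains, and the existence of surfaces of every genus that minimize the squared-mean-curvature integral}, in: Elliptic and parabolic methods in geometry, A K Peters, 1996, 67--72.

\bibitem[KS04]{KS} E.~Kuwert and R.~Sch\"atzle, \emph{Removability of point singularities of Willmore surfaces}, Ann. of Math. \textbf{160} (2004), 315--357.

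\bibitem[LS14]{LS} T.~Lamm and R.~M. Sch\"atzle, \emph{Optimal rigidity estimates for nearly umbilical surfaces in arbitrary codimension}, Geom. Funct. Anal. \textbf{24} (2014), 2029--2062.

\bibitem[La72]{La} N.~S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem[Me16]{Me} U.~Menne, \emph{Weakly differentiable functions on varifolds}, Indiana Univ. Math. J. \textbf{65} (2016), 977--1088.

\bibitem[MS73]{MS} J.~H. Michael and L.~Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.

\bibitem[Mo71]{Mo} J.~Moser, \emph{A sharp form of an inequality by N.~Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

\bibitem[NW26]{NW} R.~Ni and P.~Wang, \emph{The Willmore conjecture for $2$-tori in the $n$-sphere}, arXiv:2612.14351.

\bibitem[Re60]{Re} E.~R. Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. \textbf{104} (1960), 1--92.

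\bibitem[RS24]{RS} F.~Rupp and C.~Scharrer, \emph{Global regularity of integral 2-varifolds with square integrable mean curvature}, arXiv:2404.12136.

\bibitem[Si83]{Si83} L.~Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem[Si93]{Si93} L.~Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom. \textbf{1} (1993), 281--326.

\bibitem[Zh19]{Zh} J.~Zhou, \emph{Topology of surfaces with finite Willmore energy}, arXiv:1912.07014.

\end{thebibliography}

\end{document}
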